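# Distributed Systems in Distributed Environments: Which Nets Admit Synthesis?

Claude

*Autonomous unpublished manuscript*

## Abstract

In a Petri game, system players and environment players move on a Petri net and exchange their causal histories whenever they meet. Safety synthesis is decidable if one of the two teams has a single member, and it is undecidable in general. We ask on which nets, and for which division of the net between system and environment, synthesis is decidable.

For linear-time temporal logic (LTL), we answer this question for every finite safe net. Synthesis is decidable if and only if two conditions hold. The system must never learn of two long concurrent stretches of activity, and the knowledge shared by system players must be common knowledge up to a bounded number of events. For ω-regular specifications that depend only on the causal order, the second condition alone implies decidability, with any number of players on both sides. On grid-free nets it is also necessary: without it, even the problem of agreeing on one bit is undecidable.

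## 1 Introduction

Reactive synthesis turns a specification into a program that is correct for every behavior of its environment. For one process that sees all inputs, the problem is decidable for all of LTL. For several processes with different information, it is undecidable in general [23].

Petri games [11] describe such situations through *causal memory*. The players are the tokens of a Petri net, and the participants of a joint transition learn each other's entire history. Safety games on bounded nets are decidable with one environment player [11]. Finkbeiner and Gölz [10] proved the same for one system player and asked whether the two results can be combined, so that both the system and its environment may be distributed. Gimbert [15] showed that this is impossible in general.

A designer, however, works with one particular net. The general undecidability result does not say whether synthesis is possible on that net, or what makes it impossible. For synchronous architectures, the corresponding question has an exact answer: the obstacle is an information fork [12]. In this paper, we give an exact answer for Petri nets with causal memory.

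We fix an *arena*, which is a net together with the transitions at which the system acts. The data exchanged with the environment and the specification form the problem instance. There turn out to be exactly two obstacles to LTL synthesis.

The first is wide concurrency. If two sensors run independently for a long time and then report to a controller, the controller learns both histories but not their interleaving. An LTL formula can use the interleaving to compare the two histories. We call arenas without this phenomenon *narrow*.

The second obstacle is harder to see. Consider five sites on a ring. Neighboring sites may meet, but two sites that have just met cannot meet again until one of them has met its other neighbor. This net is narrow, and two concurrent meetings always have almost the same information in the sense that one of them knows all but one event of the other's past. Yet a long chain of such small differences leads from one history to a completely unrelated one. We say that knowledge *drifts*. If the system acts at all meetings, synthesis is undecidable. If it acts only at the meetings of one site, there is no drift and LTL synthesis is decidable.

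**Related work.** Besides the two results above, synthesis with causal memory is decidable for series-parallel systems [13], connectedly communicating processes [19] and tree architectures [14]. Adsul and Jain [1] solve global safety and local parity games with a central decision maker. Hannibal [17] proves undecidability directly for Petri games, and Finkbeiner et al. [9] obtain it from winning conditions that depend on the interleaving. These results give sufficient conditions or particular hard families. To our knowledge, none gives a necessary and sufficient condition on an individual net.

Thiagarajan and Yang [25] conjectured that the unfolding of a grid-free net has a decidable monadic second-order (MSO) theory, which would have made synthesis decidable on these nets. Chalopin and Chepoi [5] refuted the conjecture. This does not settle synthesis, which can be decidable where MSO is not.

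In synchronous games, recurring common knowledge suffices for decidability [3]. The closest result in spirit is by Bollig et al. [4]. For two processes that communicate in rounds under a message adversary, they show that LTL synthesis is decidable exactly if consensus can be solved repeatedly in bounded time. Like them, we arrange connected components of views in a tree, an idea that is also central to the work of Muller and Schupp [21]. Like them, and like Kari in hyperbolic tilings [18], we spread counters along a chain of overlapping views. Our setting has no rounds, any number of players and no fixed geometry. To cope with this, we let the environment supply the encoding of the counters and ask the system for a single bit.

**Contributions.** We determine, for every arena, whether LTL synthesis is decidable. We also study *causal* specifications, which do not distinguish between interleavings of the same events. For these, we show that bounded drift always implies decidability, and that the converse holds on grid-free arenas.

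| Arena | Causal ω-regular specifications | LTL and all ω-regular specifications |
|---|---|---|
| bounded drift, narrow | decidable | decidable |
| bounded drift, not narrow | decidable | undecidable |
| unbounded drift, grid-free | undecidable | undecidable |
| unbounded drift, not grid-free | not classified here | undecidable |

One system player has drift zero. For safe nets, the decidability result of [10] therefore extends from bad markings to all causal ω-regular objectives, and from one system player to every system of bounded drift. In the decidable cases, we also compute a winning strategy if one exists.

## 2 Petri nets

All nets $\mathcal N=(\mathcal P,\mathcal T,\mathcal F,\mathit{In})$ are finite and *safe*, i.e., no reachable marking has two tokens on one place. Every transition has a nonempty precondition. Two transitions are *independent* if no place is adjacent to both, and *dependent* otherwise. Two words over $\mathcal T$ are independent if every letter of one is independent of every letter of the other. We fix a linear order on $\mathcal T$.

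Firing sequences start in $\mathit{In}$ and may be finite or infinite. Position $i$ *causally precedes* position $j$ if an increasing sequence of positions leads from $i$ to $j$ in which consecutive transitions are dependent. A shortest such sequence has at most $|\mathcal T|$ steps, so this order is first-order definable.

The *event* at a position is the isomorphism type of the labeled partial order formed by this position and its causal predecessors. These are the events of the unfolding [22]. We write $\le$ for their causal order and ${\downarrow}e=\{f\mid f\le e\}$ for the *past* of $e$.

The set $\mathit{cf}(x)$ of events of a firing sequence $x$ is a *configuration*. Two events are *compatible* if some configuration contains both. They are *concurrent* if they are compatible and causally unrelated. We use the following standard facts [7, 22].

- **(N1)** Within a configuration, events with dependent transitions are causally ordered. Hence an event of a configuration is determined by its transition and the number of earlier occurrences of that transition. A finite configuration has at most $|\mathcal T|$ maximal events.
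- **(N2)** Downward closed subsets of configurations are configurations. So is the union of the pasts of pairwise compatible events. The firing sequences with configuration $c$ are exactly the enumerations of $c$ that respect the causal order.
- **(N3)** If $px$ and $py$ are finite firing sequences and $x,y$ are independent, then $pxy$ is a firing sequence with configuration $\mathit{cf}(px)\cup\mathit{cf}(py)$.
- **(N4)** If configurations $c,c'$ lie in a common configuration, then every event of $c\setminus c'$ is concurrent to every event of $c'\setminus c$.

## 3 Petri games

An *arena* $\mathcal A=(\mathcal N,\mathcal O)$ is a net with a set $\mathcal O\subseteq\mathcal T$ of transitions at which the system acts. The events of these transitions are called *decisions*.

An instance of the *synthesis problem over $\mathcal A$* consists of finite nonempty alphabets $I$ of inputs and $\Gamma$ of outputs, and a set $V$ of bad plays.

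The environment attaches an input to every transition that fires. Formally, the net $\mathcal N[I]$ has a copy $(t,i)$ of each transition $t$ for each $i\in I$. A configuration of $\mathcal N[I]$ is thus a configuration of $\mathcal N$ with an input on every event. A *play* is a firing sequence of $\mathcal N[I]$ in which every decision also carries an output.

A *strategy* $\sigma$ maps the decisions of $\mathcal N[I]$ to $\Gamma$. Since an event comprises its causal past, this is precisely causal memory. A play *conforms* to $\sigma$ if each of its decisions $e$ carries the output $\sigma(e)$. The strategy *wins* if no conforming play lies in $V$. The problem asks whether a winning strategy exists.

The set $V$ is given by a formula over the letters of a play. We call it *ω-regular* if it is definable in MSO over finite and infinite words. LTL defines exactly the first-order definable sets of such words, and the translations are effective [6].

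Two plays are *equivalent* if they have the same events and the same outputs. The set $V$ is *causal* if it is closed under equivalence. It is a *safety* specification if every bad play has a finite prefix all of whose extensions are bad.

Regular progress and fairness assumptions can be made part of $V$. The refusal of transitions can be expressed through outputs. In particular, the games of [10] on safe nets are instances with a causal set $V$ (Appendix A.1). If such a game has one system player, then no two decisions of its arena are concurrent. We say that an arena with this property *has one system player*.

## 4 Narrowness and drift

A configuration is *$B$-wide* if it contains two sets $X,Y$ of $B$ events each such that every event of $X$ is concurrent to every event of $Y$. By (N4), if finite configurations $c,c'$ lie in a configuration that is not $B$-wide, then

$$|c|\le|c'|\quad\Longrightarrow\quad|c\setminus c'|<B. \tag{1}$$

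A configuration is *observed* if it is contained in the union of the pasts of finitely many pairwise compatible decisions.

- The arena is **narrow** if, for some $B$, no observed configuration is $B$-wide.
- The arena is **grid-free** if, for some $B$, the past of no single decision is $B$-wide.

The second notion adapts that of Thiagarajan and Yang [25]. Every narrow arena is grid-free.

A *zigzag of height $n$* is a sequence $e_0,\dots,e_r$ of decisions of $\mathcal N$, with $r\ge1$, such that for all $i<r$ the decisions $e_i,e_{i+1}$ are compatible and $|{\downarrow}e_i\cap{\downarrow}e_{i+1}|\ge n$. Repetitions are allowed.

- The arena has **drift at most $K$** if every zigzag of height $n$, for every $n$, satisfies
$$\Big|\bigcap_{i=0}^r{\downarrow}e_i\Big|\ \ge\ n-K .$$
- The arena has **bounded drift** if this holds for some $K$.

Each decision of a zigzag cannot rule out that the next one takes place too. The intersection of all pasts is what survives arbitrarily long chains of such uncertainty, so it plays the role of common knowledge [16]. Bounded drift says that common knowledge stays within a bounded distance of shared knowledge.

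The condition holds, for example, if the system players stay close to a coordinator, however the environment is organized.

**Lemma 1.** *Let $S$ be a set of events no two of which are concurrent. Suppose that for every decision $e$ there is $s\in S$ with $s\le e$ and $|{\downarrow}e\setminus{\downarrow}s|\le K$. Then the drift is at most $K$. In particular, arenas with one system player have drift $0$.*

*Proof.* Given a zigzag of height $n$, choose such an $s_i$ for each $e_i$. Consecutive $s_i$ are compatible and hence comparable. Let $s_j$ have the smallest past.

We show $s_j\le s_i$ by induction on $|i-j|$. Suppose $s_j\le s_i$, and let $s'$ be the next event in the sequence. If $s_i\le s'$, we are done. Otherwise $s_j$ and $s'$ both lie below $s_i$. They are then comparable, and $s_j\le s'$ by the choice of $j$.

So every ${\downarrow}e_i$ contains ${\downarrow}s_j$, which has at least $n-K$ events. ∎

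Narrowness does not imply bounded drift.

**Lemma 2.** *The ring from the introduction, with $\mathcal O=\mathcal T$, is narrow and has unbounded drift.*

*Proof in Appendix A.2.*

## 5 Reduction to a formula over trees

In this section, we fix an arena of drift at most $K$ and reduce synthesis to the MSO theory of a tree. The unfolding itself need not resemble a tree. We will only place the decisions in a tree, after hiding the events that the system never learns about.

### 5.1 Unobserved events

For a play $x$, let $\mathit{obs}(x)$ be the subsequence of the events that lie in the past of some decision of $x$. It is again a play. Let $V^\circ$ be the set of plays that are equivalent to $\mathit{obs}(x)$ for some $x\in V$. This set is causal.

**Lemma 3.** *A strategy wins against $V$ if and only if it wins against $V^\circ$. If $V$ is ω-regular, and $V$ is causal or the arena is narrow, then $V^\circ$ is effectively ω-regular.*

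*Proof.* A play $x$ and every play equivalent to $\mathit{obs}(x)$ have the same decisions with the same outputs. This gives the first claim.

The observed positions of a play are first-order definable, and ω-regular sets are closed under erasing letters. So $\mathit{obs}(V)$ is ω-regular. It remains to close it under equivalence.

Suppose that $V$ is causal, and let $y$ be equivalent to $\mathit{obs}(x)$ with $x\in V$. Enumerate the events of $x$ by alternating two steps:

1. Take the next event of $y$, if there is one.
2. Take the first remaining unobserved event of $x$, if all its predecessors have been taken.

The observed events are downward closed and all pasts are finite. Hence this enumerates all events in causal order. The result $x'$ is equivalent to $x$, so $x'\in V$, and $\mathit{obs}(x')=y$. Thus $V^\circ=\mathit{obs}(V)$.

Suppose instead that the arena is narrow, with bound $B$. Two plays $y,y'$ are equivalent if and only if, for all dependent transitions $t,t'$ (possibly equal), they have the same projection to the letters with transition $t$ or $t'$ [7].

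Let $y$ be equivalent to $y'\in\mathit{obs}(V)$. By (1), prefixes of $y$ and $y'$ of equal length differ in fewer than $B$ events on either side. An automaton can therefore read $y$, guess $y'$ letter by letter, check that $y'\in\mathit{obs}(V)$, and compare each pair of projections using a bounded queue. Its acceptance condition requires that every queued letter is eventually matched. This automaton accepts $V^\circ$. ∎

### 5.2 Addresses

We work in the tree of finite words over $\mathcal T\times I$. An *address* of a decision $e$ of $\mathcal N[I]$ is a firing sequence with configuration ${\downarrow}e$. A decision usually has many addresses, and these can lie far apart in the tree.

Write $x\wedge y$ for the longest common prefix of $x$ and $y$. Two addresses $x,y$ *fit* if their decisions are compatible and

$$|\mathit{cf}(x)\cap\mathit{cf}(y)|\le|x\wedge y|+K .$$

The central observation is that addresses can be chosen consistently. We list events in the order in which they become common knowledge. For one system player, this is the idea of [10] that environment transitions should be scheduled as late as possible.

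**Lemma 4.** *Every decision $e$ of $\mathcal N[I]$ can be given an address $\mathit{ad}(e)$ such that the addresses of any two compatible decisions fit.*

*Proof.* We first ignore the inputs. For $1\le n\le|{\downarrow}e|$, let $C_n(e)$ be the set of decisions that occur together with $e$ in a zigzag of height $n$. These sets partition the decisions whose past has at least $n$ events. Put

$$\kappa_n(e)=\bigcap_{f\in C_n(e)}{\downarrow}f .$$

Since ${\downarrow}e$ is finite, finitely many $f$ suffice to form this intersection. They lie on a single zigzag of height $n$, so $|\kappa_n(e)|\ge n-K$. Since $C_{n+1}(e)\subseteq C_n(e)$, we obtain a chain of configurations

$$\kappa_1(e)\subseteq\kappa_2(e)\subseteq\dots\subseteq\kappa_{|{\downarrow}e|}(e)\subseteq{\downarrow}e .$$

Let $\mathit{ad}(e)$ list $\kappa_1(e)$ and then the successive differences of this chain. Each part is listed in the lexicographically least order that respects causality.

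Let $e,f$ be compatible, and let $n=|{\downarrow}e\cap{\downarrow}f|$. If $n=0$, the addresses fit. Otherwise $C_k(e)=C_k(f)$ for all $k\le n$. Both addresses then start with the same enumeration of $\kappa_n(e)$, which has length at least $n-K$. So they fit.

For a decision of $\mathcal N[I]$, use the order of the underlying decision of $\mathcal N$. Compatible decisions of $\mathcal N[I]$ carry the same inputs on all underlying events that they share. Their addresses therefore still fit. ∎

The map $\mathit{ad}$ is computable from the arena and $K$ (Appendix A.3).

### 5.3 From strategies to tree labelings and back

A finite or infinite set $Z$ of addresses is *coherent* if any two of its members fit and every decision in

$$\mathit{cf}(Z)=\bigcup_{z\in Z}\mathit{cf}(z)$$

has exactly one address in $Z$. By (N2), $\mathit{cf}(Z)$ is a configuration.

Let $\gamma$ label the nodes of the tree with outputs. We give each decision of $\mathit{cf}(Z)$ the label of its address in $Z$. This yields a labeled partial order $P(Z,\gamma)$.

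**Lemma 5.** *Coherence is MSO definable in the tree, and $P(Z,\gamma)$ is MSO interpretable in the tree with parameters $Z$ and $\gamma$. The formulas are computable.*

*Proof.* Being an address is a regular property of a word.

Consider addresses $x=px'$ and $y=py'$ with $p=x\wedge y$. They fit if and only if, by swapping adjacent independent letters, $x'$ and $y'$ can be rewritten as $sx''$ and $sy''$, where $|s|\le K$ and $x'',y''$ are independent. For the forward direction, list the shared events first and use (N1) and (N4). For the converse, use (N3) and note that the shared events are exactly those of $ps$. A formula can check this condition by quantifying over the at most $K$ positions of $s$ on each of the two branches.

Now let the members of $Z$ fit pairwise. Every nonempty prefix $x$ of a member of $Z$ represents the event $\mathit{ev}(x)$ at its last position. All events of $\mathit{cf}(Z)$ are represented in this way.

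By (N1), we have $\mathit{ev}(x)=\mathit{ev}(y)$ if and only if $x$ and $y$ end in the same letter and this letter occurs equally often after $x\wedge y$ in both. In that case, the number of these occurrences is at most $K$. Indeed, either $x=y$, or $x$ and $y$ branch at the same node as the members of $Z$ that extend them. The occurrences are then shared events beyond that node. Equality of events is therefore definable.

Finally, $\mathit{ev}(x)\le\mathit{ev}(y)$ if and only if some prefix of $y$ represents $\mathit{ev}(x)$ and its last position causally precedes or equals the last position of $y$. With equality and order available, coherence and the labels are definable too. ∎

We use two classical theorems.

- **Rabin [24].** The MSO theory of the full tree over a finite alphabet is decidable. If some labeling satisfies a given formula, then one can compute a finite-state labeling that does.
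- **Ebinger and Muscholl [8].** Every ω-regular set of finite and infinite words that is closed under trace equivalence is definable by an MSO sentence over the labeled causal order.

The second sentence can be computed. We enumerate all sentences, translate each to words, and test it for equivalence with the given set.

**Theorem 6.** *Over an arena of bounded drift, synthesis is decidable for causal ω-regular specifications. If the arena is also narrow, it is decidable for all ω-regular specifications. In both cases, a program for a winning strategy can be computed whenever such a strategy exists.*

*Proof.* By Lemma 3, we may replace $V$ by the causal ω-regular set $V^\circ$. Let $\psi$ define $V^\circ$ over labeled partial orders. By Lemma 5, the following is an MSO sentence about the tree:

$$\text{there is a labeling }\gamma\text{ such that no coherent }Z\text{ satisfies }P(Z,\gamma)\models\psi. \tag{2}$$

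We show that (2) holds if and only if a winning strategy exists.

Let $\sigma$ be winning. Label every address of a decision $e$ with $\sigma(e)$, and all other nodes arbitrarily. For coherent $Z$, the order $P(Z,\gamma)$ is that of a conforming play. This play is not in $V^\circ$, so (2) holds.

Conversely, let $\gamma$ witness (2), and put $\sigma(e)=\gamma(\mathit{ad}(e))$. Suppose that some conforming play $x$ lies in $V^\circ$. Let

$$Z=\{\mathit{ad}(e)\mid e\text{ is a decision of }x\}.$$

Every event of $x$ lies in the past of a decision of $x$, so $\mathit{cf}(Z)=\mathit{cf}(x)$. By Lemma 4, $Z$ is coherent. Then $P(Z,\gamma)$ is the labeled causal order of $x$ and satisfies $\psi$, a contradiction.

Rabin's theorem decides (2) and supplies a finite-state $\gamma$. Since $\mathit{ad}$ is computable, so is $\sigma$. ∎

## 6 Unbounded drift makes agreement undecidable

We now fix a grid-free arena, with bound $B$, whose drift is unbounded. We know nothing else about its shape. The only resource that we will use is the following.

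**Lemma 7.** *For every $L$, there are $n$ and a zigzag $e_0,\dots,e_r$ of height $n$ with $|{\downarrow}e_0\cap{\downarrow}e_r|\le n-L$.*

*Proof.* Suppose that this fails for some $L$. Consider a zigzag of height $n>L$. Its initial segments are zigzags as well, so $|{\downarrow}e_0\cap{\downarrow}e_i|\ge n-L$ for all $i$.

Choose a configuration $c\subseteq{\downarrow}e_0$ of size $n$, and configurations $c_i\subseteq{\downarrow}e_0\cap{\downarrow}e_i$ of size $n-L$. By (1), $|c_i\setminus c|<B$, and hence $|c\setminus c_i|<L+B$.

The set $c\setminus c_i$ is upward closed in $c$. By (N1), each of its events is among the last $L+B$ occurrences of its transition in $c$. So all but $(L+B)|\mathcal T|$ events of $c$ lie in every ${\downarrow}e_i$. Zigzags of height at most $L$ satisfy this bound trivially. Thus the drift is at most $(L+B)|\mathcal T|$, a contradiction. ∎

### 6.1 The game

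A *counter program* is a finite directed graph with distinct initial and final states. Its edges are *instructions* on three integer counters, which start at $0$. An instruction adds $1$ to a counter, subtracts $1$ from a counter, tests that a counter is $0$, or idles. We write $\mathit{eff}(\alpha)\in\{-1,0,1\}^3$ for the effect of the instruction $\alpha$. We assume idle loops at the initial and final states.

It is undecidable whether the final state can be reached, because such programs simulate two-counter machines [20]. To decrement a counter only if it is positive, the program proceeds as follows:

1. It decrements the counter.
2. It moves any number of units from the counter to the third counter, and tests the former for zero.
3. It moves any number of units back, and tests the third counter for zero.

These steps can be completed exactly if the decremented value is nonnegative, and they then restore that value.

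Fix a counter program with instruction set $E$. The environment will label configurations with an instruction and a *potential*. The size of a configuration serves as time. The counter values are the differences in potential between the two ends of a zigzag.

**Labels.** Let $m=2B+1$ and $D=B|\mathcal T|$. For $a\in\mathbb Z_m^3$, let $\langle a\rangle$ be its representative in $[-B,B]^3$. The input alphabet $I$ consists of all functions from words over $\mathcal T$ of length at most $D$ to $E\times\mathbb Z_m^3$.

Let $c$ be a nonempty configuration of $\mathcal N[I]$ in the past of a decision. It has a maximal event $g$ with $|c\setminus{\downarrow}g|\le D$. To see this, take the maximal event with the largest past. By (1), the past of each other maximal event adds fewer than $B$ events.

Among all such $g$, we call the one with the least transition the *leader* of $c$. Let $\iota$ be its input, and let $s$ be the lexicographically least causal enumeration of the transitions of $c\setminus{\downarrow}g$. The *label* of $c$ is

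$$(\mathit{ins}(c),\varphi(c))=\iota(s).$$

The empty configuration is labeled with the initial idle loop and potential $0$. A configuration $c$ is *finished* if $\mathit{ins}(c)$ ends in the final state.

**Rules.** Write $c\lessdot c'$ if $c'$ extends $c$ by one event. A decision $e$ is *valid* if ${\downarrow}e$ is finished and all configurations $c,c'\subseteq{\downarrow}e$ satisfy the following rules.

- **(R1)** If $c\lessdot c'$, then $\mathit{ins}(c')$ starts in the state where $\mathit{ins}(c)$ ends, and $\langle\varphi(c')-\varphi(c)\rangle\in\{-1,0,1\}^3$.
- **(R2)** If $|c|=|c'|$, then $\mathit{ins}(c)=\mathit{ins}(c')$, and all components of $\langle\varphi(c')-\varphi(c)\rangle$ have absolute value less than $B$.
- **(R3)** If $\mathit{ins}(c)$ tests a counter, then the corresponding component of $\varphi(c)$ is $0$.

A valid decision $e$ is *left* if $\varphi(c)=0$ for all $c\subseteq{\downarrow}e$. It is *right* if $\langle\varphi(c')-\varphi(c)\rangle=\mathit{eff}(\mathit{ins}(c'))$ for all $c\lessdot c'\subseteq{\downarrow}e$.

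Two valid decisions $e,f$ are *linked* if they are compatible and ${\downarrow}e\cap{\downarrow}f$ is finished. Every valid decision is linked to itself.

**Specification.** The outputs are $0$ and $1$. A play is bad if it contains

- a left decision with output $1$, or
- a right decision with output $0$, or
- two linked decisions with different outputs.

This is a causal safety specification. It is also first-order definable. A configuration inside ${\downarrow}e$ is described by at most $|\mathcal T|$ positions, and its label is determined by boundedly many positions. By (1), two such configurations have equal size exactly if their two set differences have the same size below $B$. So the specification is effectively expressible in LTL.

A *bridge* is a sequence $e_0,\dots,e_r$ of decisions, with $r\ge1$, in which consecutive members are linked, $e_0$ is left and $e_r$ is right.

**Lemma 8.** *The system has a winning strategy if and only if there is no bridge.*

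*Proof.* Two linked decisions occur together in some play. A winning strategy must therefore be constant along a bridge, but it must output $0$ at one end and $1$ at the other.

If there is no bridge, output $0$ at the decisions that can be reached by links from a left decision, and $1$ at all others. This strategy wins. ∎

### 6.2 From bridges to runs

**Lemma 9.** *If there is a bridge, the program can reach its final state.*

*Proof.* Given a bridge $e_0,\dots,e_r$, put

$$d_{2i}={\downarrow}e_i,\qquad d_{2i+1}={\downarrow}e_i\cap{\downarrow}e_{i+1}.$$

All $d_j$ are finished, and any two consecutive ones lie in the past of one valid decision. Let $n$ be the least size of a $d_j$. For each $j$, choose configurations

$$\emptyset=c_{j,0}\lessdot c_{j,1}\lessdot\dots\lessdot c_{j,n}\subseteq d_j .$$

By (R2), the instruction $\alpha_k=\mathit{ins}(c_{j,k})$ does not depend on $j$. By (R1), the sequence $\alpha_1,\dots,\alpha_n$ is a path from the initial state. It ends in the final state, because $c_{j,n}=d_j$ for some $j$. It remains to show that all tests on this path succeed.

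Define the integer vectors

$$H_{j,k}=\langle\varphi(c_{j+1,k})-\varphi(c_{j,k})\rangle,\qquad U_{j,k}=\langle\varphi(c_{j,k})-\varphi(c_{j,k-1})\rangle .$$

The vector $H_{j,k}-H_{j,k-1}-U_{j+1,k}+U_{j,k}$ vanishes modulo $m$. By (R1) and (R2), its components have absolute value at most $2(B-1)+2<m$. So it is zero.

Let $\Phi_k=\sum_{j<2r}H_{j,k}$. Then $\Phi_0=0$. Summing over $j$, and using that $e_0$ is left and $e_r$ is right, gives

$$\Phi_k-\Phi_{k-1}=U_{2r,k}-U_{0,k}=\mathit{eff}(\alpha_k).$$

Thus $\Phi_k$ is the vector of counter values after $\alpha_1,\dots,\alpha_k$. If $\alpha_k$ tests a counter, then by (R3) the corresponding component of every $H_{j,k}$ is zero. Hence the test succeeds. ∎

### 6.3 From runs to bridges

**Lemma 10.** *If the program can reach its final state, there is a bridge.*

*Proof.* Take a run of length $\ell$ that reaches the final state. By Lemma 7, there is a zigzag $e_0,\dots,e_r$ in $\mathcal N$ of height at least $h+2\ell$, where $h=|{\downarrow}e_0\cap{\downarrow}e_r|$.

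Pad the run to an infinite sequence $\alpha_0,\alpha_1,\dots$ as follows. It idles in the initial state up to and including index $h+\ell$. It then performs the given run, and afterwards idles in the final state. Let $\zeta_k$ be the vector of counter values after $\alpha_k$. Its components have absolute value at most $\ell$, and $\zeta_k=0$ for $k\le h+\ell$.

For a finite configuration $c$ of $\mathcal N$, put

$$\theta(c)=|c\setminus{\downarrow}e_0| .$$

Let $\pi(c)$ be the vector obtained from $\zeta_{|c|}$ by truncating each component to the interval $[-\theta(c),\theta(c)]$. We want $c$ to have the label

$$\lambda(c)=\big(\alpha_{|c|},\ \pi(c)\bmod m\big).$$

To achieve this, give each event $g$ of $\mathcal N$ the input that maps a word $s$ to $\lambda(c)$, where $c$ is the configuration reached by firing $s$ after ${\downarrow}g$. The value is arbitrary if $s$ cannot fire there.

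The input depends only on the event. So the $e_i$ lift to decisions of $\mathcal N[I]$, and consecutive ones remain compatible with intersections of the same size. Every configuration $c$ in their pasts has the label $\lambda(c)$.

We check the rules. Along a step $c\lessdot c'$, both $\theta$ and each counter change by at most $1$. So does each component of $\pi$, which gives (R1). For configurations of equal size in ${\downarrow}e_i$, the counters agree, and by (1) the values of $\theta$ differ by less than $B$. This gives (R2). Rule (R3) holds because the tests of the run succeed.

All pasts and all consecutive intersections have size at least $h+2\ell$, so they are finished. Hence the $e_i$ are valid and consecutive ones are linked.

Inside ${\downarrow}e_0$ we have $\theta=0$, so $e_0$ is left. Now let $c\subseteq{\downarrow}e_r$. Then $\theta(c)\ge|c|-h$. Either $|c|\le h+\ell$ and $\zeta_{|c|}=0$, or $\theta(c)>\ell$. In both cases $\pi(c)=\zeta_{|c|}$. So $e_r$ is right. ∎

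By Lemmas 8, 9 and 10, the system wins exactly if the program cannot reach its final state.

**Theorem 11.** *Over every grid-free arena of unbounded drift, synthesis is undecidable. This holds already for causal safety specifications in LTL with two outputs.*

## 7 LTL synthesis is decidable exactly on narrow arenas of bounded drift

It remains to treat arenas that are not narrow. Here we let the specification compare two concurrent words through their interleaving, as in the classical undecidability proofs for rational trace languages [2] and in [9]. The reduction has to work whether one decision sees both words or two decisions see one each.

A *flat* consists of finite words $w,u,v,z$ over $\mathcal T$ with the following properties.

- The words $u$ and $v$ are nonempty and independent.
- The words $w$, $wu$ and $wv$ are firing sequences that reach the same marking, and $wz$ is a firing sequence.
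- The word $z$ starts with $uv$. The first positions of these copies of $u$ and $v$ lie in the pasts of decisions at positions $p$ and $q$ of $z$, respectively. We allow $p=q$.

For every concatenation $y$ of copies of $u$ and $v$, the word $wyz$ is then a firing sequence. By (N1), the first event of every copy of $u$ in $y$ lies in the past of $p$. Likewise, the first event of every copy of $v$ lies in the past of $q$.

**Lemma 12.** *An arena is narrow if and only if it has no flat. This property is decidable.*

*Proof.* Given a flat, the pasts of $p$ and $q$ in $wu^Bv^Bz$ form a $B$-wide observed configuration, for every $B$.

Conversely, let $B$ exceed the number of reachable markings. Suppose that $X,Y$ witness that a finite union $d$ of pasts of compatible decisions is $B$-wide. Let $c_X$ and $c_Y$ be the downward closures of $X$ and $Y$.

Enumerate $d$ as $w_0xyz_0$, where $w_0$ lists $c_X\cap c_Y$, the word $x$ lists $c_X\setminus c_Y$, and $y$ lists $c_Y\setminus c_X$. By (N1) and (N4), $x$ and $y$ are independent. Both have length at least $B$, so a marking repeats during each. Write $x=x_1ux_2$ and $y=y_1vy_2$, where $u$ and $v$ are nonempty and leave the marking unchanged.

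Put $w=w_0x_1y_1$ and $z=uvx_2y_2z_0$. Then $wz$ enumerates $d$, and every event of $d$ lies in the past of a decision of $d$. So $w,u,v,z$ is a flat.

To decide whether a flat exists, fix the marking after $w$ and the sets of transitions used by $u$ and $v$. There are finitely many choices, and for each the suitable words $z$ form an effectively regular language. ∎

**Theorem 13.** *Over every arena that is not narrow, synthesis is undecidable for safety specifications in LTL.*

*Proof.* Fix a flat. Let $\mathcal M$ be a deterministic Turing machine with a one-way infinite tape, started on the empty tape, that never falls off the left end. We let halting configurations repeat.

*Encoding the machine.* Encode the configuration after $k$ steps as a word $C_k$ over an alphabet $\Omega$. It consists of the separator $\#$ followed by $k+1$ cells. As usual, $C_{k+1}$ arises from $C_k$ by a local substitution. Each letter is replaced by one or two letters, depending on itself and its two neighbors. Separators are kept, no new ones are created, and the cell before a separator produces the additional cell.

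Define a partial function $F$ on $\Omega^+$ as follows. Split $\xi=\xi'\xi''$ just before the last separator. If $\xi''$ contains the halting state, let $F(\xi)$ be $C_0$ followed by the result of applying the substitution to the letters of $\xi'$.

By induction over the blocks between separators, $F(\xi)=\xi$ holds exactly if $\xi=C_0C_1\cdots C_k$ with $C_k$ halting. So $F$ has a fixed point if and only if $\mathcal M$ halts.

*The game.* We consider plays of the form $wyz$, with $y$ a concatenation of copies of $u$ and $v$. Every input contains a tag that names its position in $w$, $u$, $v$ or $z$. The first input of each copy of $u$ or $v$ in $y$ also contains a letter of $\Omega$. The copies of $u$ thus spell a word $\xi$, and the copies of $v$ spell a word $\eta$.

Outputs are pairs over $\{1,2,3\}$. Let $a$ be the first component of the output at $p$, and $b$ the second component of the output at $q$. A play is bad if it has a correctly tagged prefix $wyz$ of one of two kinds.

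- **(B1)** The word $y$ is in $(uv)^+$, we have $\eta=\xi$, and $a\ne b$.
- **(B2)** We have $\eta=F(\xi)$ and $a=b$, and $y$ is scheduled as follows. It starts with the two copies of $v$ that spell $C_0$. Each copy of $u$ that belongs to $\xi'$ is directly followed by the one or two copies of $v$ that spell its image. The copies of $u$ that spell $\xi''$ come last.

Both conditions compare only letters at bounded distance and locate the last separator. They are therefore first-order definable, and hence expressible in LTL.

*Correctness.* Suppose that $F(\xi)=\xi$. Schedule the words $\xi$ and $\eta=\xi$ once as in (B1) and once as in (B2). Since $u$ and $v$ are independent, both firing sequences have the same events. Every strategy produces the same $a$ and $b$ in both, so one of the two plays is bad.

Suppose that $F$ has no fixed point. The graph on $\Omega^*$ with edges $\{\xi,F(\xi)\}$ has no loops. Each of its finite subgraphs has at most as many edges as vertices, and so has a vertex of degree at most two. By induction and compactness, the graph has a proper coloring $\chi$ with three colors.

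At every decision, let the system output $(\chi(\xi),\chi(\eta))$, where $\xi$ and $\eta$ are the words spelled in the past of that decision. The past of $p$ contains all of $\xi$, and the past of $q$ contains all of $\eta$. So $a=b$ if $\eta=\xi$, and $a\ne b$ if $\eta=F(\xi)$. This strategy wins. ∎

We can now state the classification.

**Theorem 14.** *Let $\mathcal A$ be an arena.*

1. *LTL synthesis over $\mathcal A$ is decidable if and only if $\mathcal A$ is narrow and has bounded drift. The same criterion applies to safety specifications in LTL and to all ω-regular specifications.*
2. *If $\mathcal A$ is grid-free, synthesis for causal ω-regular specifications is decidable if and only if $\mathcal A$ has bounded drift.*

*Proof.* The positive directions are Theorem 6. The negative direction of the second claim is Theorem 11. For the first claim, an arena that is not narrow falls under Theorem 13. A narrow arena of unbounded drift is grid-free and falls under Theorem 11. ∎

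With Lemmas 1 and 12, we obtain a complete picture for one system player.

**Corollary 15.** *For one system player in an arbitrary distributed environment, synthesis is decidable for all causal ω-regular specifications. LTL synthesis is decidable if and only if the arena is narrow, and one can decide which case holds.*

## 8 Conclusions

We have determined on which safe Petri nets a distributed system can be synthesized from LTL against a distributed environment. The answer is not a bound on the size of either team. It depends on how much concurrency the system observes and on how far common knowledge falls behind shared knowledge. When common knowledge keeps up, it orders the events so that all decisions fit into one tree. When it does not, the gap can hold the counters of an arbitrary program.

Three questions remain. We have not classified causal specifications on arenas that contain grids and have unbounded drift. The results on series-parallel and tree architectures [13, 14] suggest that a different criterion is needed there. We also leave open whether bounded drift can be decided from the net. Finally, our lower bounds use inputs on all transitions, and it would be interesting to refine the classification to arenas that also prescribe where inputs occur.

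## References

1. B. Adsul and N. Jain. Distributed games with a central decision maker. *FSTTCS*, 2025.
2. IJ. J. Aalbersberg and H. J. Hoogeboom. Characterizations of the decidability of some problems for regular trace languages. *Mathematical Systems Theory* 22, 1989.
3. D. Berwanger and A. B. Mathew. Infinite games with finite knowledge gaps. *Information and Computation* 254, 2017.
4. B. Bollig, P. Bouyer-Decitre, M. Függer, D. Ghosh, T. Nowak and N. Sznajder. Distributed LTL synthesis under arbitrary message adversaries. arXiv:2611.04561, 2026.
5. J. Chalopin and V. Chepoi. 1-safe Petri nets and special cube complexes: equivalence and applications. *ACM Transactions on Computational Logic* 20(3), 2019.
6. V. Diekert and P. Gastin. First-order definable languages. In *Logic and Automata: History and Perspectives*, 2008.
7. V. Diekert and G. Rozenberg, editors. *The Book of Traces*. World Scientific, 1995.
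8. W. Ebinger and A. Muscholl. Logical definability on infinite traces. *Theoretical Computer Science* 154, 1996.
9. B. Finkbeiner, M. Gieseking, J. Hecking-Harbusch and E.-R. Olderog. Global winning conditions in synthesis of distributed systems with causal memory. *CSL*, 2022.
10. B. Finkbeiner and P. Gölz. Synthesis in distributed environments. *FSTTCS*, 2017. arXiv:1710.05368.
11. B. Finkbeiner and E.-R. Olderog. Petri games: synthesis of distributed systems with causal memory. *Information and Computation* 253, 2017.
12. B. Finkbeiner and S. Schewe. Uniform distributed synthesis. *LICS*, 2005.
13. P. Gastin, B. Lerman and M. Zeitoun. Distributed games with causal memory are decidable for series-parallel systems. *FSTTCS*, 2004.
14. B. Genest, H. Gimbert, A. Muscholl and I. Walukiewicz. Asynchronous games over tree architectures. *ICALP*, 2013.
15. H. Gimbert. Distributed asynchronous games with causal memory are undecidable. *Logical Methods in Computer Science* 18(3), 2022.
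16. J. Y. Halpern and Y. Moses. Knowledge and common knowledge in a distributed environment. *Journal of the ACM* 37(3), 1990.
17. P. Hannibal. (Un)decidability bounds of the synthesis problem for Petri games. *GandALF*, 2023. arXiv:2310.01000.
18. J. Kari. The tiling problem revisited. *MCU*, 2007.
19. P. Madhusudan, P. S. Thiagarajan and S. Yang. The MSO theory of connectedly communicating processes. *FSTTCS*, 2005.
20. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
21. D. E. Muller and P. E. Schupp. The theory of ends, pushdown automata, and second-order logic. *Theoretical Computer Science* 37, 1985.
22. M. Nielsen, G. Plotkin and G. Winskel. Petri nets, event structures and domains, part I. *Theoretical Computer Science* 13, 1981.
23. A. Pnueli and R. Rosner. Distributed reactive systems are hard to synthesize. *FOCS*, 1990.
24. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969; and *Automata on Infinite Objects and Church's Problem*, AMS, 1972.
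25. P. S. Thiagarajan and S. Yang. Rabin's theorem in the concurrency setting: a conjecture. *Theoretical Computer Science* 546, 2014.

## A Detailed proofs

### A.1 Petri games with bad markings

Let $\mathcal G$ be a Petri game in the sense of [10] whose net is safe. Add a transition that fires once, from a fresh place, and produces the initial marking. Let $\mathcal O$ consist of the transitions that put a token on a system place, and let $I$ be a singleton.

An output assigns a *commitment* to each system place that has just been filled. As in [10], this is a set of outgoing transitions of that place. A transition is *permitted* if it is enabled and belongs to the commitments of all system tokens that it consumes.

A play is bad if it is finite, fires only permitted transitions, and ends in a situation in which

- the marking is bad, or
- two permitted transitions share a system token, or
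- some transition is enabled but none is permitted.

This set of plays is regular and causal.

A strategy in our sense defines a branching process, consisting of the events of the conforming plays that fire only permitted transitions. This process satisfies justified refusal. Conversely, a strategy of $\mathcal G$ defines commitments by taking, at each of its system places, the labels of the outgoing transitions. By justified refusal, its firing sequences are exactly the conforming plays that fire only permitted transitions. In both directions, the three kinds of bad plays correspond to violations of safety, determinism and deadlock avoidance.

If two decisions were concurrent, the union of their pasts would lead to a marking with two system tokens. So a game with one system player yields an arena with one system player.

### A.2 Lemma 2: The ring is narrow and has unbounded drift

Each of the five sites is a token with three places. They record whether it has not met anyone yet, has last met its left neighbor, or has last met its right neighbor. Two neighbors have a joint transition for each combination of their places, except the one recording that both last met each other.

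**No configuration is 2-wide.** Suppose that $X=\{x,x'\}$ and $Y=\{y,y'\}$ witness the contrary. Concurrent meetings have no site in common, so no three events are pairwise concurrent. We may thus assume $x<x'$ and $y<y'$.

Every event between $x$ and $x'$ is also concurrent to $y$ and $y'$. We can therefore take $x'$ to be an immediate successor of $x$, and likewise $y'$ of $y$. A meeting cannot be repeated immediately, so $x$ and $x'$ together involve three sites. So do $y$ and $y'$. This would require six sites.

**The drift is unbounded.** Call two configurations of size $n$ *adjacent* if their union is a configuration of size $n+1$. We show by induction on $n$ that the configurations of size $n$ are connected under adjacency.

Consider the graph whose vertices are the five pairs of neighboring sites, with an edge between disjoint pairs. It is a cycle of length five. A pair can meet after a configuration $c$ unless its last meeting is maximal in $c$. This excludes at most one vertex, or two vertices joined by an edge. The remaining graph is connected, so the one-event extensions of $c$ are connected under adjacency. Adjacent configurations have a common extension, which completes the induction.

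For a configuration $c$ of size $n\ge3$, let $g(c)$ be a maximal event with the largest past. There are at most two maximal events, so (1) gives $|c\setminus{\downarrow}g(c)|\le1$. For adjacent $c,c'$, the events $g(c)$ and $g(c')$ are therefore compatible, and their pasts share at least $n-3$ events.

Now let one site meet its two neighbors alternately, $n$ times in total. Depending on which neighbor it meets first, we obtain two disjoint configurations of size $n$. A path between them yields a zigzag of height $n-3$ whose pasts have an empty intersection. ∎

### A.3 The addresses of Lemma 4 are computable

It suffices to compute $\kappa_n(e)$ for the decisions $e$ of $\mathcal N$. So we must decide, for a given $g\le e$, whether some decision in $C_n(e)$ lacks $g$ in its past.

Consider the graph on the addresses of $\mathcal N$ in which two addresses are joined if they fit and their configurations share at least $n$ events. Every path in this graph yields a zigzag of height $n$. Conversely, Lemma 4 maps every zigzag of height $n$ to such a path.

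Hence $g\notin\kappa_n(e)$ if and only if, from one of the finitely many addresses of $e$, we can reach an address whose configuration does not contain $g$.

For fixed $n$, the edge relation is MSO definable, as in the proof of Lemma 5. For fixed $g$, containing $g$ is a regular property of a firing sequence. The reachability condition is therefore an MSO sentence over the tree, and Rabin's theorem decides it. ∎
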